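\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newtheorem{pro}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{teh}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Summability and divergence of the double scaling\\ expansions in the Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Double scaling expansions for the string equations of the Toda hierarchy are constructed at every one-cut critical point with distinct endpoints, starting from an arbitrary pair of transcendents of the Painlev\'e I hierarchy. They are proved to be Borel summable in $\epsilon\sim1/N$ in all but finitely many directions, and their sums solve the Toda flows and the string equations exactly. They are also proved to diverge for every choice of the integration constants. For the multicritical Hermitian matrix models of minimal degree, the Borel sums coincide with the recurrence coefficients at finite $N$.
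\end{abstract}

\begin{center}\begin{minipage}{12cm}
\emph{Key words:} Toda hierarchy. Double scaling limit. Borel summability. Painlev\'e I hierarchy.
\emph{PACS number:} 02.30.Ik.
\end{minipage}\end{center}

\section{Introduction}

In \cite{MM} Mart\'{\i}nez Alonso and Medina studied the critical behaviour of the solutions of the Toda hierarchy
\begin{equation}\label{tod}
\epsilon\,\partial_{t_j}\mL=[(\mL^j)_+,\mL],\qquad \mL=\Lambda+u+v\Lambda^{-1},\qquad \Lambda=e^{\epsilon\partial_x},
\end{equation}
which obey the string equations of the Hermitian matrix model with weight $\exp(\epsilon^{-1}\mathrm{tr}\,V)$ and size $N=x/\epsilon$. Put $F_{[r]}(x)=F(x+r\epsilon)$, and let $\R,\T=1+O(1/z)$ be the series in $1/z$ defined by
\begin{equation}\label{res}
\T+\T_{[-1]}=\frac2z(z-u)\,\R,\qquad \T^2-\frac4{z^2}\,v_{[1]}\,\R\,\R_{[1]}=1.
\end{equation}
Their coefficients are polynomials in shifts of $u$ and $v$. For $V(z,\bt)=\sum_{j=1}^dt_jz^j$ the string equations are
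\begin{equation}\label{str}
\oint\frac{dz}{2\pi i\,z}\,V_z\,\R=0,\qquad \oint\frac{dz}{2\pi i}\,V_z\,\T_{[-1]}=-2x,
\end{equation}
where $\oint\frac{dz}{2\pi i}$ extracts the coefficient of $1/z$. For two families of critical points, denoted by $\mC_n$ and $\mC_{lm2}$, it is shown in \cite{MM} that \eqref{str} has formal \emph{inner} solutions
\begin{equation}\label{inner}
x=x_c+\bar\epsilon^{\,2n}\bar x,\qquad u=u_c+\sum_{j\ge2}\bar\epsilon^{\,j}\bar u^{(j)},\qquad v=v_c+\sum_{j\ge2}\bar\epsilon^{\,j}\bar v^{(j)},\qquad \epsilon=\bar\epsilon^{\,2n+1}.
\end{equation}
The first coefficients are governed by one equation of the Painlev\'e I hierarchy, or by two uncoupled ones. The latter case is the \emph{doubling property} of \cite{BP}. Each further order requires the integration of linear differential equations. Later formal work includes \cite{AMM}, and the classification of the critical points by pairs of integers in \cite{KMM}.

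The aim of this paper is to determine the analytic nature of these series. We consider any critical point with $v_c\neq0$ of a complex polynomial potential of fixed degree. It has a \emph{type} $(n_+,n_-)$, which records the orders of the two endpoints of the cut. These orders may be different. We prove the following statements, which hold away from the poles of the transcendents involved.
\begin{enumerate}
\item Every pair of solutions $U_\pm$ of the $n_\pm$-th equations of the Painlev\'e I hierarchy generates an inner expansion. All its coefficients are polynomials in the stretched variables, in $U_\pm$ and in their derivatives, so that no further integration is needed (Theorem \ref{sum}).
\item The coefficient of $\epsilon^{\alpha}$ is $O(A^\alpha\Gamma(1+\alpha))$, and the expansion is Borel summable in $\epsilon$ in all but finitely many directions. Its sums are exact solutions of \eqref{tod} and \eqref{str} (Theorem \ref{sum}).
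\item The expansion diverges, and the Gevrey order just stated is sharp. No change of the integration constants makes it converge (Theorem \ref{div}). In particular, at points of types $(n,n)$ and $(n,1)$ there is no convergent solution of the form \eqref{inner} (Corollary \ref{none}). These types include all the cases solved in \cite{MM}.
\item For the real multicritical potentials of minimal degree, the Borel sums built on the pole-free transcendents are exactly the recurrence coefficients of the matrix model at large finite $N$ (Theorem \ref{mat}).
\end{enumerate}

Rigorous double scaling limits go back to Fokas, Its and Kitaev \cite{FIK}. The Painlev\'e I case was developed for quartic potentials in \cite{DK,BT} and for cubic ones in \cite{BD}. The fourth order equation was treated in \cite{CV}, and real singular edges of any order in \cite{DDL}. These works give asymptotics in the sense of Poincar\'e for particular transcendents. Resummation has been studied for the genus expansion and for the limiting equations themselves; see \cite{KRSST} and \cite{ALM} for recent work. For the inner series, the general theory of difference equations with small step \cite{FS} suggests Gevrey order $1$ in the step $\bar\epsilon$. Lustri and King \cite{LK} found by formal exponential asymptotics that the corresponding Stokes phenomenon is absent in the continuum limit of the discrete Painlev\'e I equation. We show that the true order in $\bar\epsilon$ is $1/(2n+1)$. We know of no earlier proof of summability or of divergence for these expansions.

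Our tools are the Riemann--Hilbert method of \cite{FIK,DKMVZ}, with Painlev\'e variables that depend on the spectral parameter as in \cite{DK,CV}, and the trajectories of exact WKB analysis \cite{KT}. For the divergence we use Sibuya's description of Stokes data by subdominant solutions \cite{Sib}. We show that convergence would force all their cross-ratios to be independent of $x$, which contradicts the formal monodromy $e^{2\pi ix/\epsilon}$.

The paper is organized as follows. Section 2 describes the critical points and the local models. Section 3 glues two local models into an exact solution. Section 4 proves summability and the doubling property. Section 5 proves the divergence and ends with the application to the Hermitian matrix model.

\section{Critical points and Painlev\'e transcendents}

\subsection{The type of a critical point}

For $\epsilon=0$ we have $\R/z=((z-u)^2-4v)^{-1/2}$ and $\T=(z-u)\R/z$, and \eqref{str} becomes a pair of hodograph equations. Let $(x_c,\bt_c,u_c,v_c)$ solve them, with $v_c\ne0$ and $t_{c,d}\neq0$. We set
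\[
b=\sqrt{v_c},\qquad a_\pm=u_c\pm2b,\qquad r_c=(z-a_+)(z-a_-),\qquad h=\big(V_z(z,\bt_c)\,r_c^{-1/2}\big)_\oplus ,
\]
where $\oplus$ denotes the polynomial part in $z$. The hodograph equations say that
\begin{equation}\label{hod}
h\,r_c^{1/2}=V_z(z,\bt_c)+2x_c/z+O(z^{-2}).
\end{equation}
The system \eqref{str} is equivalent to $\mE_+=\mE_-=0$, where
\[
\mE_\pm=x+\oint\frac{dz}{2\pi i}\,V_z\Big(\frac12\T_{[-1]}\pm\frac bz\,\R\Big).
\]
For $\epsilon=0$, the differentials with respect to $(u,v)$ at our point are
\begin{equation}\label{dif}
d\mE_\pm=(dv\pm b\,du)\oint\frac{dz}{2\pi i}\frac{V_z}{(z-a_\pm)\,r_c^{1/2}}=h(a_\pm)\,(dv\pm b\,du).
\end{equation}
Hence the point is critical if and only if $h(a_+)h(a_-)=0$.

\begin{defi}
A critical point has type $(n_+,n_-)$ if $h$ vanishes at $a_\pm$ to order exactly $n_\pm-1$. We choose the sign of $b$ so that $n_+\ge n_-$. Thus $n_+\geq2$ and $n_-\ge1$.
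\end{defi}

The polynomial $h$ has $\nu=d-n_+-n_-\ge0$ further zeros. The set $\mC_n$ of \cite{MM} consists of the points with $n_-=n$, and the condition under which doubling is obtained there means $n_+=n_-$. The points of $\mC_{112}$ have type $(2,1)$, and those of $\mC_{lm2}$ with $l\geq2$ have type $(2,2)$.

\subsection{Stretched variables}

Let $z=u_c+b(w+w^{-1})$. For arbitrary $(x,\bt)$ write $V=V_0+\sum_{j=1}^dV_j(w^j+w^{-j})$ and define the phase
\[
\phi=x\log w+\frac12\sum_{j=1}^dV_j\,(w^j-w^{-j}).
\]
On the branch $w\sim z/b$ it satisfies
\begin{equation}\label{inf}
\phi=\tfrac12V+x\log z-\ell+O(1/z),\qquad \ell=\tfrac12V_0+x\log b.
\end{equation}
The map $(x,\bt)\mapsto w\phi_w=r_c^{1/2}\phi_z$ is a linear isomorphism onto the polynomials in $z$ of degree at most $d$. By \eqref{hod} and \eqref{inf} it sends $(x_c,\bt_c)$ to $\frac12h\,r_c$. So the critical phase $\phi_c$ satisfies
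\[
d\phi_c=\tfrac12\,h\,r_c^{1/2}\,dz .
\]
Near $a_\pm$ we put $w=\pm e^{\kappa}$, so that $z=u_c\pm2b\cosh\kappa$, and introduce the local phases
\[
\phi_\pm=x\kappa+\sum_{j=1}^d(\pm1)^jV_j\sinh j\kappa=\sum_{j\geq0}c_j^\pm(x,\bt)\,\kappa^{2j+1}.
\]
They are branches of $\phi$ and of $\phi-\pi ix$ respectively. The linear forms $c_j^\pm$ with $j<n_\pm$ are independent and vanish at the critical point, while $c^\pm_{n_\pm}$ does not vanish there.

Let $K$ be the least common multiple of $2n_++1$ and $2n_-+1$, and set
\[
\epsilon=\eta^K,\qquad \delta_\pm=\eta^{K/(2n_\pm+1)},\qquad \arg\epsilon=K\arg\eta .
\]

\begin{defi}
A stretching is a substitution $(x,\bt)=(x_c,\bt_c)+\sum_{i=0}^d\eta^{m_i}\lambda_i\,\boldsymbol e_i$, with a basis $\boldsymbol e_i$ and integers $0<m_i<K$, such that the limits
\[
s_j^\pm(\lambda)=\lim_{\eta\to0}\delta_\pm^{2j-2n_\pm}c_j^\pm,\qquad 0\le j\le n_\pm,
\]
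exist. We write $\bs^\pm=(s_0^\pm,\dots,s^\pm_{n_\pm-1})$. The last limit $s^\pm_{n_\pm}$ is a nonzero constant.
\end{defi}

The \emph{standard} stretching is the one of \cite{MM},
\[
x=x_c+\delta_+^{2n_+}\bar x,\qquad \bt=\bt_c+\delta_+^{2n_+}\bar{\bt}.
\]
Since the forms $c_j^\pm$ are independent, there are also stretchings in which all the components of $\bs^+$ and $\bs^-$ are independent variables. In every case $\epsilon\partial_x$ and $\epsilon\partial_{t_j}$ become constant vector fields in $\lambda$, polynomial in $\eta$ and vanishing at $\eta=0$. Therefore \eqref{tod} and \eqref{str} make sense for formal series in $\eta$.

\subsection{The Painlev\'e I hierarchy}

We drop the signs $\pm$ and denote $\partial/\partial s_0$ by a prime. The Gel'fand--Dikii polynomials $G_0=1$, $G_1=U/2$, $G_2=(U''+3U^2)/8,\dots$ are the coefficients of the series $\mathcal G=\sum_jG_j\zeta^{-j}$ defined by
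\begin{equation}\label{gd}
\tfrac14\mathcal G'^2-\tfrac12\mathcal G\mathcal G''+(\zeta-U)\mathcal G^2=\zeta .
\end{equation}
A \emph{transcendent} is a holomorphic solution $U(\bs)$ of
\begin{equation}\label{pai}
\sum_{j=0}^n(2j+1)\,s_j\,G_j=0,\qquad \partial_{s_j}U=2G_{j+1}'\quad(0\le j<n).
\end{equation}
This system is compatible. A transcendent is determined by its Cauchy data $(U,U',\dots,U^{(2n-3)})$ at one point, and these are arbitrary \cite{Tak}. For $n=1$ there are no data and $U=-2s_0/3s_1$. The equations \eqref{pai} imply the compatibility of the linear systems
\begin{equation}\label{lax}
\Psi_\zeta=A[B]\Psi,\qquad \Psi_{s_j}=A[B_j]\Psi,\qquad A[B]=\begin{pmatrix}-\frac12B'&B\\(\zeta-U)B-\frac12B''&\frac12B'\end{pmatrix},
\end{equation}
where $B_j=\sum_{i\le j}G_i\zeta^{j-i}$ and $B=\sum_{j=1}^n(j+\frac12)s_jB_{j-1}$. The coefficients of $B$ and $B'$ are related to the Cauchy data by an invertible triangular polynomial map.

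Let $\sigma_1,\sigma_3$ be the Pauli matrices, and put
\[
k=\zeta^{1/2},\qquad \vartheta(k,\bs)=\sum_{j=0}^ns_jk^{2j+1},\qquad C=C^{-1}=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
The next lemma collects standard facts of isomonodromy theory \cite{JMU} in our normalization. Gevrey expansions are recalled in section 4.

\begin{Lemma}\label{loc}
The systems \eqref{lax} have solutions $\Psi_m=k^{-\sigma_3/2}C\,M_m\,e^{\vartheta\sigma_3}$, $m\in\mathbb Z$, which are entire in $\zeta$, holomorphic in $\bs$ and in the Cauchy data, and have the following properties.
\begin{enumerate}
\item In the sector $(m-\frac12)\pi<\arg(s_nk^{2n+1})<(m+\frac32)\pi$ the function $M_m$ has a Gevrey expansion of order $1/(2n+1)$ in $1/k$, locally uniformly in the parameters. The expansion does not depend on $m$ and has the form
\begin{equation}\label{hatM}
\widehat M=\Big(I+\frac{U}{4k^2}\,\sigma_1+O(k^{-3})\Big)e^{\chi\sigma_3/k}
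\end{equation}
with a scalar $\chi(\bs)$. Its coefficients are polynomials in $\bs,U,\dots,U^{(2n-3)}$.
\item $\det M_m=1$ and $M_{m+2n+1}(-k)=\sigma_1M_m(k)\sigma_1$.
\item The Stokes matrices $S_m=\Psi_{m-1}^{-1}\Psi_m$ are independent of $\zeta$ and $\bs$. The matrix $e^{\vartheta\sigma_3}S_me^{-\vartheta\sigma_3}-I$ is a constant matrix times $e^{-2(-1)^m\vartheta}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first equation of \eqref{pai} says that $\zeta^{-1/2}\vartheta_\zeta\,\mathcal G=B+O(\zeta^{-2})$. By \eqref{gd}, the eigenvalues of $A[B]$ are then $\pm\vartheta_\zeta+O(\zeta^{-3/2})$. The equation in $k$ for $Ck^{\sigma_3/2}\Psi$ has the matrix
\[
2k\,Ck^{\sigma_3/2}A[B]k^{-\sigma_3/2}C+\frac{\sigma_1}{2k},
\]
with leading term $(2n+1)s_nk^{2n}\sigma_3$. So it has a unique formal solution $\widehat Me^{\vartheta\sigma_3}$ with $\widehat M=I+O(1/k)$. The recursion for $\widehat M$ divides only by $s_n$ and by integers. Let $\Psi_m$ be the corresponding canonical solutions. Their uniqueness gives the symmetry in (2), and the determinant is constant because $A[B]$ is traceless. The form of $S_m$ follows from the asymptotics. The Gevrey estimates then follow from the Ramis--Sibuya theorem \cite{Bal}.

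For the formal solution $\widehat\Psi$, the matrix $\widehat\Psi^{-1}(\partial_{s_j}-A[B_j])\widehat\Psi$ does not depend on $k$, and hence it is diagonal. It is traceless and, by the symmetry, commutes with $\sigma_1$. So it vanishes. The analogous constant matrix for $\Psi_m$ therefore tends to zero after conjugation by $e^{\vartheta\sigma_3}$, in a sector where $\mathrm{Re}\,\vartheta$ takes both signs. It vanishes too, and $S_m$ is independent of $\bs$. Finally, the equation in $s_0$ reads
\[
\widehat M'=k[\sigma_3,\widehat M]-\frac U{2k}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\widehat M .
\]
Its first two orders, together with (2), give \eqref{hatM}.
\end{proof}

\subsubsection*{Example}

For $V=t_2z^2+t_4z^4$ and $u=0$, the system \eqref{str} is the discrete Painlev\'e I equation
\[
2t_2v+4t_4v\,(v_{[-1]}+v+v_{[1]})+x=0 .
\]
At $t_2=-12t_4v_c$, $x_c=12t_4v_c^2$ we have $h=4t_4r_c$. This point has type $(2,2)$, and for $\bar{\bt}=0$ both equations \eqref{pai} read $x_c(U''+3U^2)+3\bar x=0$.

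For $V=t_1z+t_3z^3$, which describes the Hele-Shaw process treated in \cite{MM}, we have $h=3t_3(z+u_c)$. The critical points have $b=-u_c$ and type $(2,1)$. In both examples $\nu=0$.

\section{Exact solutions near a critical point}

From now on we fix a critical point, a stretching, and a closed ball $\Omega$ in the space of $\lambda$, with centre $\lambda_0$. We take transcendents $U_\pm$ which are holomorphic near $\bs^\pm(\Omega)$, and denote by $\bp$ their joint Cauchy data at $\bs^\pm(\lambda_0)$. All estimates below are uniform for $\lambda$ near $\Omega$ and for $\bp$ near a given value.

\subsection{Trajectories and faces}

For real $\theta$, a \emph{$\theta$-trajectory} is a maximal curve which avoids the zeros of $h\,r_c$ and on which $e^{-i\theta}d\phi_c$ is real. We use the following classical facts about polynomial quadratic differentials \cite[\S\S14, 15]{Str}. Each end of a trajectory tends to a zero or to infinity. No trajectory joins a zero to itself. Two zeros are joined by at most one trajectory, all values of $\theta$ being taken together.

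\begin{defi}
A direction $\theta$ is singular if a $\theta$-trajectory joins $a_+$ or $a_-$ to another zero of $h\,r_c$. Otherwise it is regular.
\end{defi}

There are at most $2\nu+1$ singular directions modulo $\pi$. The increment of $\phi_c$ between $a_+$ and $a_-$ is an odd multiple of $\pi ix_c$. So for $\nu=0$ only $\theta\equiv\arg x_c+\pi/2$ can be singular.

Let $\theta$ be regular. Then $2n_\pm+1$ trajectories, which we call \emph{rays}, run from $a_\pm$ to infinity. Their union $\Sigma$ divides the plane into simply connected \emph{faces}. The \emph{middle} face touches both $a_+$ and $a_-$ and has two ends at infinity. There are also $2n_\pm$ \emph{outer} faces at $a_\pm$, each with one end. In each end $\phi_c\sim\pm\frac12t_{c,d}z^d$ with a fixed sign. Hence every ray has one of the asymptotic directions
\begin{equation}\label{dir}
\arg z=(\theta-\arg t_{c,d}+l\pi)/d,\qquad l\in\mathbb Z/2d\mathbb Z .
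\end{equation}
We say that a face \emph{reaches} $l$ if its closure contains a curve tending to infinity in the direction \eqref{dir}.

\begin{Lemma}\label{face}
If $\nu>0$, some face reaches three different directions. If $\nu=0$, every outer face has opening $\pi/d$ at infinity, and both ends of the middle face have opening zero.
\end{Lemma}

\begin{proof}
The critical local phase multiplied by $e^{-i\theta}$ has opposite signs on the two sides of an outer face. So each of the $2(d-\nu)$ outer faces has an opening which is an odd multiple of $\pi/d$. The openings of all the ends add up to $2\pi$, and this proves the claim for $\nu=0$. If $\nu>0$, either an outer face has opening at least $3\pi/d$, or the ends of the middle face have total opening at least $2\pi/d$.
\end{proof}

\subsection{Gluing of two transcendents}

Let $\theta$ be regular, let $\alpha>0$, and let $\eta$ be small with
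\begin{equation}\label{sec}
|\arg\epsilon-\theta|\le\pi/2-\alpha .
\end{equation}
We start from the multivalued functions
\[
E=(1-w^{-2})^{-1/2}\begin{pmatrix}1&w^{-1}\\w^{-1}&1\end{pmatrix},\qquad \Phi^0=E\,e^{\phi\sigma_3/\epsilon}.
\]
The change $w\to1/w$ sends $E$ to $\pm iE\sigma_1$. Any two branches of $\Phi^0$ therefore differ by a right factor in the group generated by $i\sigma_1$ and $e^{2\pi ix\sigma_3/\epsilon}$. With $\iota_+=I$ and $\iota_-=\sigma_3$, we define near $a_\pm$
\[
E_\pm=E\,\iota_\pm=\iota_\pm C\,(\tanh\tfrac\kappa2)^{-\sigma_3/2}\,C,\qquad \Phi^0_\pm=E_\pm e^{\phi_\pm\sigma_3/\epsilon}.
\]
Thus $\Phi^0_+=\Phi^0$ and $\Phi_-^0=\Phi^0\sigma_3e^{-\pi ix\sigma_3/\epsilon}$.

In a small fixed disc $D_\pm$ around $a_\pm$ we define, omitting the signs, an odd function $\varkappa=(1+O(\eta))\kappa+O(\kappa^3)$ and local variables by
\[
s_n\varkappa^{2n+1}=\sum_{j\ge n}c_j\kappa^{2j+1},\qquad k=\frac\varkappa\delta,\qquad \tilde s_j=\delta^{2j-2n}c_j\Big(\frac\kappa\varkappa\Big)^{2j+1}\quad(j<n).
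\]
Then $\vartheta(k,\tilde{\bs})=\phi_\pm/\epsilon$ exactly. The functions $\varkappa^2$ and $\tilde{\bs}$ are holomorphic in $(z,\eta,\lambda)$, including $\eta=0$, and $\tilde{\bs}=\bs^\pm(\lambda)+O(\eta)+O(z-a_\pm)$. The matrix
\[
H_\pm=\iota_\pm C\,\big(k/\tanh\tfrac\kappa2\big)^{\sigma_3/2}
\]
is holomorphic and invertible in $D_\pm$, and
\begin{equation}\label{match}
H_\pm\Psi_m(k^2,\tilde{\bs})=\big(E_\pm M_m(k,\tilde{\bs})E_\pm^{-1}\big)\,\Phi^0_\pm .
\end{equation}

Near $a_\pm$, call face $m$ the face in which the critical local phase has argument between $\theta+m\pi$ and $\theta+(m+1)\pi$. Let $m_0$ be a label of the middle face. We define the parametrix
\begin{equation}\label{par}
P=\begin{cases}H_\pm\,\Psi_{m_0}(k^2,\tilde{\bs})\,T_\pm&\text{in }D_\pm,\\[2pt]
\Phi^0_\pm\,(\Psi_m^{-1}\Psi_{m_0})\,T_\pm&\text{in face $m$ of $a_\pm$, outside the discs.}\end{cases}
\end{equation}
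Here $\Psi_m^{-1}\Psi_{m_0}$ is a constant product of Stokes matrices. By \eqref{match} and Lemma \ref{loc}(2), the second line depends only on $m$ modulo $2n_\pm+1$. We take $T_+=I$ and define $T_-$ by $\Phi^0_-T_-=\Phi^0_+$ in the middle face, so that the two definitions agree there. Both $T_-$ and $e^{-\pi ix\sigma_3/\epsilon}$ change sign under $x\to x+\epsilon$. Hence:

\medskip
\noindent$(*)$\quad\emph{In every face, $P$ equals any given branch of $\Phi^0$ times a matrix which is independent of $z$ and $\bt$ and is $\epsilon$-periodic in $x$.}
\medskip

Let $\Gamma$ consist of the circles $\partial D_\pm$, oriented clockwise, and the part of $\Sigma$ outside them. Let $J=P_{\rm right}P_{\rm left}^{-1}$ on $\Gamma$. On the arc of $\partial D_\pm$ in face $m$ we have
\begin{equation}\label{J1}
J=E_\pm\,M_m(\varkappa/\delta_\pm,\tilde{\bs})\,E_\pm^{-1}.
\end{equation}
By \eqref{sec}, $\varkappa/\delta_\pm$ stays in a closed subsector of the sector of $M_m$, so $J=I+O(\delta_\pm)$ there.

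On a ray, $J^{\pm1}$ has the form $\Phi^0_\pm S_m(\Phi^0_\pm)^{-1}$. There the critical local phase has argument $\theta+m\pi$ and modulus at least $c(1+|z|^d)$, and it differs from $\phi_\pm$ by $O(\eta)(1+|z|^d)$. By Lemma \ref{loc}(3),
\begin{equation}\label{J2}
J=I+O\big(e^{-c(1+|z|^d)/|\epsilon|}\big)\qquad\text{on the rays.}
\end{equation}

Let $\mathcal X$ be the Banach space of matrix functions on $\Gamma$ with norm $\sup(1+|z|)^3|\cdot|$. The contour is a fixed finite union of Lipschitz curves, so the small norm theory applies \cite{DKMVZ,Len}. For $J-I$ small in $\mathcal X$, the problem
\[
Z_{\rm left}=Z_{\rm right}\,J,\qquad Z(\infty)=I,
\]
has a unique solution. It is given by a Neumann series, and $\det Z=1$. The jumps \eqref{J2} continue analytically to sectors around the rays with the same bound. So $Z$ has a complete asymptotic expansion in $1/z$, uniform in $\arg z$, which can be differentiated. Its first two coefficients are holomorphic functions of $J-I\in\mathcal X$. By construction,
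\[
\Phi=ZP
\]
is an entire function of $z$ with determinant one. With the branch $E=I+b\sigma_1/z+\cdots$ we put
\begin{equation}\label{uv}
X=ZE\sim I+\frac{X_1}z+\frac{X_2}{z^2}+\cdots,\qquad u^\theta=(X_1)_{11}+\frac{(X_2)_{12}}{(X_1)_{12}},\qquad v^\theta=(X_1)_{12}(X_1)_{21}.
\end{equation}

\subsection{The Toda flows and the string equations}

To any pair $(u,v)$ we associate the polynomial matrix
\begin{equation}\label{D}
\mD=\frac12\left(V_z\begin{pmatrix}\T_{[-1]}&-2\R/z\\2v\,\R_{[-1]}/z&-\T_{[-1]}\end{pmatrix}\right)_{\!\oplus}.
\end{equation}

\begin{pro}\label{exact}
The functions $(u^\theta,v^\theta)$ satisfy \eqref{tod} for $1\le j\le d$, and \eqref{str}. The matrix $\epsilon\Phi_z\Phi^{-1}$ is conjugate to $\mD$ by a diagonal matrix independent of $z$.
\end{pro}

\begin{proof}
By \eqref{inf}, the expansion of $e^{\ell\sigma_3/\epsilon}Z\Phi^0$ at infinity has the form
\begin{equation}\label{Y}
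\mY=Y\,z^{x\sigma_3/\epsilon}e^{V\sigma_3/2\epsilon},\qquad Y=I+\frac1z\begin{pmatrix}*&\beta\\\gamma&*\end{pmatrix}+\cdots .
\end{equation}
By $(*)$, the series $\mY_{[1]}\mY^{-1}$, $\mY_z\mY^{-1}$ and $\mY_{t_j}\mY^{-1}$ are the expansions of the entire functions obtained by replacing $\mY$ with $e^{\ell\sigma_3/\epsilon}\Phi$. By Liouville's theorem they are polynomials. The first one is
\[
Y_{[1]}z^{\sigma_3}Y^{-1}=\begin{pmatrix}z-u&-\beta\\\gamma_{[1]}&0\end{pmatrix}=:\mathcal S
\]
for some function $u$. Its determinant gives $\beta\gamma_{[1]}=1$. Put $v=\beta\gamma$.

Let $Q=Y\sigma_3Y^{-1}$, and define $\T$ and $\R$ by $Q_{11}=\T_{[-1]}$ and $Q_{12}=-2\beta\R/z$. The $(2,2)$ entry of $Q_{[1]}\mathcal S=\mathcal SQ$ gives $Q_{21}=2\gamma\R_{[-1]}/z$. The $(1,2)$ entry gives the first equation of \eqref{res}, and $\det Q=-1$ gives the second. In particular $\R=1+u/z+\cdots$. Now $Q$ is diagonally conjugate to $X\sigma_3X^{-1}$, whose off-diagonal entries are $-2X_{11}X_{12}$ and $2X_{21}X_{22}$. Hence $(u,v)=(u^\theta,v^\theta)$.

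Next, the series
\[
\epsilon\mY_z\mY^{-1}=\big(\tfrac12V_z+x/z\big)Q+O(z^{-2})
\]
is a polynomial. The vanishing of the first row of its $1/z$ coefficient is \eqref{str}. Conjugation by $\mathrm{diag}(1,\beta)$ turns its polynomial part into $\mD$.

Finally, let $(\psi,\varphi)$ be the first row of $e^{V/2\epsilon}\mY$. The second row is $\gamma\,(\psi,\varphi)_{[-1]}$, and $\mL(\psi,\varphi)=z(\psi,\varphi)$. Since $\mY_{t_j}\mY^{-1}$ is a polynomial, we get $\epsilon\partial_{t_j}(\psi,\varphi)=\mathcal K_j(\psi,\varphi)$ for a Laurent polynomial $\mathcal K_j$ in $\Lambda$. From \eqref{Y},
\[
\epsilon\psi_{t_j}=(z^j+O(1/z))\psi,\qquad \Lambda^i\psi\sim z^i\psi,\qquad \epsilon\varphi_{t_j}=O(1)\varphi,\qquad \Lambda^{-i}\varphi\sim\frac{\beta_{[-i]}}\beta z^i\varphi .
\]
The first two relations show that $\mathcal K_j-\mL^j$ contains only negative powers of $\Lambda$. The last two show that $\mathcal K_j$ contains none. Thus $\mathcal K_j=(\mL^j)_+$. The operator $\epsilon\partial_{t_j}\mL-[\mathcal K_j,\mL]$ annihilates $\psi$, so it is zero.
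\end{proof}

\section{Summability and the doubling property}

A holomorphic function $f(\eta)$ on a sector, with values in a Banach space, has the \emph{Gevrey expansion} $\hat f=\sum f_m\eta^m$ of order $1/K$ if on closed subsectors
\[
\Big\|f-\sum_{m<M}f_m\eta^m\Big\|\le A^{M+1}\,\Gamma(1+M/K)\,|\eta|^M\qquad\text{for all }M .
\]
If this holds on a sector $|\arg\epsilon-\theta|<\pi/2+\alpha$ with $\alpha>0$, then $\hat f$ is called \emph{summable in the direction} $\theta$. We need the following standard facts; see \cite{Bal}.
\begin{itemize}
\item[(G1)] A function which is $O(e^{-c/|\epsilon|})$ has Gevrey expansion zero. Gevrey expansions are preserved by division by $\eta$ when $f_0=0$. They are also preserved by composition with a holomorphic map of Banach spaces defined near $f_0$, since they are characterized by the bounds $\|f^{(m)}\|\le A^{m+1}m!^{1+1/K}$.
\item[(G2)] (Watson) A series which is summable in the direction $\theta$ determines $f$ uniquely, as its Borel sum
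\[
f=\frac1\epsilon\int_0^{\infty e^{i\theta}}e^{-\tau/\epsilon}\sum_m\frac{f_m\,\tau^{m/K}}{\Gamma(1+m/K)}\,d\tau .
\]
The series under the integral is continued analytically along the path.
\item[(G3)] (Ramis) If a series is summable in all but finitely many directions of the $\eta$-plane, and is Gevrey of some order smaller than $1/K$, then it converges.
\end{itemize}

When $n_+>n_-$, the contribution of $U_-$ to $(u,v)$ is smaller than that of $U_+$. To exhibit both transcendents in all cases we use the matrix \eqref{D}. At $\eta=0$ we have $\mD_{12}=-h$, so $\mD_{12}$ has $n_\pm-1$ zeros near $a_\pm$. Introduce $\zeta$ by $z=a_\pm\pm b\,\delta_\pm^2\zeta$. Let $\mathcal B_\pm(\zeta)$ be the monic polynomial with these zeros, and let $\mathcal A_\pm(\zeta)$ be the remainder of $\pm b\,\delta_\pm^{1-2n_\pm}\mD_{11}$ modulo $\mathcal B_\pm$.

\begin{teh}\label{sum}
There are formal series $\hat u=u_c+\sum_{m\geq1}u_m\eta^m$ and $\hat v=v_c+\sum_{m\geq1}v_m\eta^m$ with the following properties.
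\begin{enumerate}
\item They are summable in every regular direction $\theta$, uniformly in $\lambda\in\Omega$ and locally uniformly in $\bp$. Their Borel sums are $u^\theta$ and $v^\theta$. Both the series and the sums solve \eqref{tod} for $j\le d$, and \eqref{str}.
\item The coefficients $u_m,v_m$ are polynomials in $\lambda$ and in $U_\pm^{(i)}(\bs^\pm(\lambda))$, $0\le i\le2n_\pm-3$. These polynomials depend only on the critical point and on the stretching.
\item With the transcendents evaluated at $\bs^\pm(\lambda)$, and with $B^\pm$ their polynomials in \eqref{lax},
\begin{gather}
\hat v\pm b\,\hat u=v_c\pm b\,u_c+v_c\,\delta_\pm^2\,U_\pm+O(\eta\,\delta_+^2),\label{dou}\\
(n_\pm+\tfrac12)\,s^\pm_{n_\pm}\,\mathcal B_\pm=B^\pm+O(\eta),\qquad \mathcal A_\pm=-\tfrac12(B^\pm)'+O(\eta).\label{rec}
\end{gather}
\end{enumerate}
\end{teh}

\begin{proof}
(1) We have $1/k=\eta^{K/(2n_\pm+1)}/\varkappa$, and $\varkappa$ and $\tilde{\bs}$ are holomorphic in $\eta$. So Lemma \ref{loc}, \eqref{J1}, \eqref{J2} and (G1) show that $J-I$ has a Gevrey expansion of order $1/K$ in $\mathcal X$ on the sectors \eqref{sec}. The expansion $\hat J$ of $J$ equals $I$ on the rays and $E_\pm\widehat M E_\pm^{-1}$ on the circles. The functions \eqref{uv} depend holomorphically on $J$. By (G1) they have Gevrey expansions $\hat u,\hat v$ on the same sectors. These are determined by $\hat J$ and do not depend on $\theta$.

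To enlarge the opening beyond $\pi$ we rotate the contour. A ray contains no zero of $h$, and the critical local phase behaves like a power at both of its ends. So this phase maps a neighbourhood of the ray conformally onto a thin infinite sector. For $\theta'$ close to $\theta$, the rays of direction $\theta'$ lie in these neighbourhoods. Let $P'$ be the parametrix for $\theta'$, and let $\epsilon$ satisfy \eqref{sec} for both directions. Then $PP'^{-1}=I$, except at the points outside the discs which are swept by the moving rays. At such a point it is a product of continued jump matrices, which satisfy \eqref{J2}. Hence $\Phi P'^{-1}$ solves the problem for $\theta'$ and has the same expansion at infinity as $Z$. Thus $(u^{\theta'},v^{\theta'})=(u^\theta,v^\theta)$ on the overlap. Taking $\alpha$ small and $\theta'=\theta\pm2\alpha$ proves the summability.

The sums solve the equations by Proposition \ref{exact}. The expansions are uniform in $\lambda$ and can be differentiated, so the series solve them too.

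(2) Write $\hat J=I+\sum J_m\eta^m$. By Lemma \ref{loc}(2), $J_m$ is meromorphic in $D_\pm$, with its only pole at $a_\pm$. By \eqref{pai}, the ring $\mathbb C[\bs,U,\dots,U^{(2n-3)}]$ is stable under all the $\partial_{s_j}$. Taylor expansion of $\widehat M(k,\tilde{\bs})$ around $\bs^\pm(\lambda)$ then shows that the Laurent coefficients of $J_m$ are polynomials of the stated kind. The formal equation $\hat Z^{\rm out}=\hat Z^{\rm in}\hat J$ reads
\[
Z_m^{\rm out}-Z_m^{\rm in}=\sum_{i<m}Z_i^{\rm in}J_{m-i}.
\]
So $Z_m^{\rm out}$ is the sum of the principal parts of the right-hand side at $a_+$ and $a_-$. Induction and \eqref{uv} give the claim.

(3) We first remove the factor $e^{\chi\sigma_3/k}$ of \eqref{hatM} from the jumps. The function
\[
g=\frac{\mu_+(z-a_-)+\mu_-(z-a_+)}{r_c^{1/2}},\qquad r_c^{1/2}=b(w-w^{-1}),
\]
is odd in $\kappa$ at both endpoints. Choose $\mu_\pm=O(\delta_\pm)$ so that $g_\pm=g-\delta_\pm\chi_\pm(\tilde{\bs})/\varkappa$ has no pole at $\kappa=0$. The matrix $r_c^{1/2}E\sigma_3E^{-1}$ is a polynomial in $z$. Therefore $\Delta=Ee^{-g\sigma_3}E^{-1}$ is holomorphic outside the discs, with $\Delta(\infty)$ diagonal, and $\Delta_\pm=Ee^{-g_\pm\sigma_3}E^{-1}$ is holomorphic in $D_\pm$.

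Replace $Z$ by $\Delta(\infty)^{-1}Z\Delta$ outside the discs and by $\Delta(\infty)^{-1}Z\Delta_\pm$ inside. This changes $X\sigma_3X^{-1}$ by a constant diagonal conjugation, so it does not change \eqref{uv}. Since $E_\pm\sigma_1E_\pm^{-1}=\pm\sigma_1$, the new jump on $\partial D_\pm$ is
\[
I\pm\frac{\delta_\pm^2\,U_\pm(\tilde{\bs})}{4\varkappa^2}\,\sigma_1+O(\delta_+^3).
\]
As $z-a_\pm\sim\pm b\kappa^2$, the new solution outside the discs is
\[
I+\frac b4\Big(\frac{\delta_+^2U_+}{z-a_+}+\frac{\delta_-^2U_-}{z-a_-}\Big)\sigma_1+O(\eta\delta_+^2).
\]
Up to $O(\eta\delta_+^2)$, formula \eqref{uv} now gives
\[
u=u_c+\tfrac b2\,(\delta_+^2U_+-\delta_-^2U_-),\qquad v=v_c+\tfrac{v_c}2\,(\delta_+^2U_++\delta_-^2U_-).
\]
This is \eqref{dou}.

For \eqref{rec} we work near one endpoint and omit the signs. The matrix $ZH\delta^{\sigma_3/2}$ and its inverse are holomorphic and bounded in a fixed disc, and its $(1,1)$ entry is bounded away from zero. Factor it into a lower triangular matrix $F$ and an upper unipotent matrix. Then
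\[
\Phi=F\,\delta^{-\sigma_3/2}\begin{pmatrix}1&O(\delta)\\0&1\end{pmatrix}\Psi_{m_0}(k^2,\tilde{\bs})\,T .
\]
For $z=a_\pm\pm b\delta^2\zeta$ with $\zeta$ bounded we have $k^2=\zeta+O(\eta)$, $\tilde{\bs}=\bs+O(\eta)$ and $\delta^{\sigma_3/2}F^{-1}F_\zeta\,\delta^{-\sigma_3/2}=O(\delta)$. By Proposition \ref{exact}, the matrix $\pm b\,\delta^{1-2n}\mD$ is therefore conjugate to $A[B]+O(\eta)$ by a holomorphic lower triangular matrix. Such a conjugation multiplies the $(1,2)$ entry by a nonvanishing function, and changes the $(1,1)$ entry by a multiple of the $(1,2)$ entry. Weierstrass preparation and division, in a fixed disc containing the zeros of $B$, give \eqref{rec}.
\end{proof}

By (1), truncation after a suitable number of terms of order $1/|\epsilon|$ approximates the exact solutions with an error $O(e^{-c/|\epsilon|})$. In both cases of the Example, with real data, the direction $\epsilon>0$ is regular.

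\section{Divergence and exact resummation}

\subsection{Subdominant solutions}

Consider the equation $\epsilon f_z=\mD f$. For $l\in\mathbb Z/2d\mathbb Z$, let $L_l$ be the line of solutions which decay in the direction
\[
\arg z=(\arg\epsilon-\arg t_d+l\pi)/d .
\]
These lines depend holomorphically on the parameters, and $L_l\ne L_{l+1}$ \cite{Sib,JMU}. For generators $f_l$ of $L_l$, the quantity
\[
\mathcal M=\prod_{l\ \mathrm{odd}}\frac{\det(f_{l-1},f_l)}{\det(f_{l+1},f_l)}
\]
is a projective invariant of the lines. For the solutions of section 3 we have
\begin{equation}\label{mon}
\mathcal M=e^{\pm2\pi ix/\epsilon}.
\end{equation}
To see this, normalize $f_0,\dots,f_{2d}$ by the columns of the formal solution \eqref{Y}, with a continuous branch of $\log z$. Each $f_l$ keeps its asymptotics in the directions $l\pm1$, so every factor equals one. Since $f_{2d}=e^{\pm2\pi ix/\epsilon}f_0$, replacing $f_{2d}$ by $f_0$ gives \eqref{mon}.

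\subsection{Divergence of the inner expansions}

The series $\hat u,\hat v$ remain formal solutions when $\bp$ is replaced by a formal power series $\hat{\bp}(\eta)$ with $\hat{\bp}(0)=\bp$. This changes the integration constants at all orders.

\begin{teh}\label{div}
Let $\Omega'\subset\Omega$ be a ball or, for the standard stretching, a disc in the variable $\bar x$ with $\bar{\bt}$ fixed. For no choice of $\hat{\bp}$ does the pair $(\hat u,\hat v)$ converge uniformly on $\Omega'$ for small $\eta$. For constant $\bp$, this pair is not Gevrey of any order smaller than $1/K$ on $\Omega'$.
\end{teh}

\begin{proof}
The second claim follows from the first and (G3). For the first, we may take the base point $\lambda_0$ inside $\Omega'$. Suppose that the pair converges to $(u,v)$. After shrinking $\Omega'$, the matrix $\mD$ of $(u,v)$ is holomorphic for small $\eta$ and $\lambda\in\Omega'$.

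\emph{Step 1. In every regular direction, $(u,v)$ is a solution of the kind built in section 3.} The coefficients of $\mathcal A_\pm$ and $\mathcal B_\pm$ are holomorphic functions of those of $\mD$, divided by powers of $\eta$. Apply to them, at $\lambda_0$, the polynomial map which recovers the Cauchy data from $B^\pm$ and $(B^\pm)'$. By \eqref{rec} and (G1) we obtain a series $\hat{\bq}(\eta,\bp)=\bp+O(\eta)$, which has a sum $\bq^\theta$ in every regular direction.

By assumption $\hat{\bq}(\eta,\hat{\bp}(\eta))$ converges, say to $\bq(\eta)$. Solve $\bq^\theta(\eta,\bp)=\bq(\eta)$ for $\bp=\bp^\theta(\eta)$. By the implicit function theorem, the solution depends holomorphically on $\bq(\eta)$ and on the bounded holomorphic map $\bq^\theta(\eta,\cdot)$. By (G1), $\hat{\bp}$ is summable with sum $\bp^\theta$. By (G1) and (G2), $(u,v)$ then coincides with the solution $(u^\theta,v^\theta)$ for the data $\bp^\theta(\eta)$. The Stokes matrices of these data may depend on $\eta$ and $\theta$, but they do not depend on $\lambda$.

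\emph{Step 2. Constraints on the lines.} The $L_l$ are holomorphic functions of $(\log\eta,\lambda)$ on a connected domain. We write $L_l\equiv L_{l'}$ when two of these functions are identical. Call a set of indices \emph{rigid} if the cross-ratio of any four of its lines, no two of them identical, is independent of $\lambda$. If two rigid sets share three pairwise non-identical lines, then their union is rigid, as one sees by sending those lines to $0,1,\infty$. By \eqref{mon}, the whole set $\mathbb Z/2d\mathbb Z$ is not rigid.

Fix a regular $\theta$ and let $\arg\epsilon=\theta$. In face $m$ of $a_\pm$, formula \eqref{par} gives
\begin{equation}\label{col}
Z\,\Phi_\pm^0=(\Phi\,T_\pm^{-1})\,(\Psi_{m_0}^{-1}\Psi_m).
\end{equation}
If this face reaches $l$, one column of the left-hand side decays in the direction $l$. The sign of $\mathrm{Re}(e^{-i\theta}\phi_c)$ decides which one. So, in the basis $\Phi T_\pm^{-1}$, the line $L_l$ is spanned by a column of $\Psi_{m_0}^{-1}\Psi_m$, and this column is independent of $\lambda$. Let $I_\pm$ be the set of directions reached by the faces at $a_\pm$, the middle face included. These sets are two cyclic intervals which cover $\mathbb Z/2d\mathbb Z$.

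The directions $\theta+j\pi$ are regular and have the same rays and faces, while the labels $l$ are shifted by $j$. The argument applies to each of them. Identities which hold on a ray of the $\eta$-plane hold everywhere by analytic continuation. We conclude:
\begin{itemize}
\item[(a)] Every translate of $I_+$ and every translate of $I_-$ is rigid.
\item[(b)] Let a face reach $l$ and $l'$. If the signs in these two directions agree, then $L_{l+j}\equiv L_{l'+j}$ for all $j$. If they differ, then $L_{l+j}\not\equiv L_{l'+j}$ for all $j$.
\end{itemize}

\emph{Step 3. The case $\nu>0$.} By Lemma \ref{face}, some face reaches two different directions with the same sign. By (b), the sequence $L_l$ has a period which is a proper divisor of $2d$, and so is at most $d$. One of the intervals $I_\pm$ has at least $d$ elements and therefore contains all the lines. By (a) the whole set is rigid, a contradiction.

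\emph{Step 4. The case $\nu=0$.} Put $n=n_+\ge2$, so that $d\le2n$. By Lemma \ref{face}, $I_+$ consists of $2n+1$ consecutive directions. The first and the last are reached by the middle face, with opposite signs. Thus, for all $l$, the set $I_l=\{l,\dots,l+2n\}$ is rigid and $L_l\not\equiv L_{l+2n}$.

Call $l$ \emph{bad} if $L_l,\dots,L_{l+2n-1}$ take only two values. Neighbouring lines differ, so this means that $L_i\equiv L_{i+2}$ for $l\le i\le l+2n-3$. If $l$ is not bad, then $I_{l-1}$ and $I_l$ share three different lines. If $l$ and $l+j$ were both bad with $1\le j\le2n-2$, we would get $L_l\equiv L_{l+2n}$. So bad indices are at least $2n-1$ apart. Since $3(2n-1)>4n\ge2d$, there are at most two of them.

Hence there are $d-1$ consecutive indices $l+1,\dots,l+d-1$, none of which is bad. The union $I_l\cup\dots\cup I_{l+d-1}$ is then rigid. It runs over $d+2n\geq2d$ consecutive indices, so it is the whole set. This is again a contradiction.
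\end{proof}

\begin{cor}\label{none}
At a critical point of type $(n,n)$ or $(n,1)$, no formal solution of \eqref{str} of the form \eqref{inner}, with $\bt=\bt_c$ and holomorphic coefficients, converges uniformly on a disc in $\bar x$.
\end{cor}

\begin{proof}
We show that every such solution is $(\hat u,\hat v)$ for some $\hat{\bp}$. Write $\delta=\delta_+=\bar\epsilon$ and $v\pm bu=v_c\pm bu_c+v_c\delta^2W_\pm$. Taylor expansion of the shifts gives
\[
\mE_\pm=\delta^{2n}\bar x+\sum_{m\ge2}\delta^mF_m^\pm(W_+,W_-).
\]
Here $F_m^\pm$ is a differential polynomial of weight $m$, where $W_\pm$ have weight two and $\partial_{\bar x}$ has weight one. For type $(n,n)$, the computation in \cite[section 3]{MM} shows that the string equations take the form
\begin{equation}\label{red}
\bar x+(2n+1)\,s_n^\pm\,G_n(W_\pm)=O(\delta),
\end{equation}
where the right-hand side is a power series in $\delta$ whose coefficients are differential polynomials.

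For type $(n,1)$, formula \eqref{dif} gives $F_2^+=0$ and $F_2^-=v_ch(a_-)W_-$. So $\mE_-=0$ determines $W_-$ recursively in terms of $W_+$ and $\bar x$. After this substitution, the coefficient of $\delta^m$ in $\mE_+-\delta^{2n}\bar x$ is, for $m\le2n$, a polynomial in $W_+,\dots,W_+^{(m-2)}$. By Theorem \ref{sum}, the first nonzero coefficient of $\mE_+$ vanishes on every solution of $\bar x+(2n+1)s_n^+G_n(U)=0$. On these solutions, $U,\dots,U^{(2n-2)}$ take arbitrary values. Hence the coefficients with $m<2n$ vanish, and the one with $m=2n$ equals $(2n+1)s_n^+G_n(W_+)$. So $W_+$ again satisfies \eqref{red}.

A solution of \eqref{red} in power series of $\eta$ is determined by its Cauchy data at one point. Indeed, two solutions with the same data have the same leading term, and the first nonzero coefficient of their difference would solve a homogeneous linear equation of order $2n-2$ with zero data. By \eqref{dou}, the Cauchy data for $(\hat u,\hat v)$ are $\bp+O(\eta)$. They can therefore be matched to any prescribed series by a choice of $\hat{\bp}$, and Theorem \ref{div} applies.
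\end{proof}

In particular, every formal continuum limit \eqref{inner} of the discrete Painlev\'e I equation diverges, and so does every inner expansion at the Hele-Shaw critical point of the Example.

\subsection{The Hermitian matrix model at finite $N$}

Consider a real critical point with $v_c>0$, $t_{c,d}<0$, $n_\pm$ odd and $\nu=0$. After a reflection of $z$ we may assume that $b>0$. These are the potentials of least degree whose eigenvalue density is proportional to
\[
(a_+-z)^{n_+-1/2}(z-a_-)^{n_--1/2}.
\]
We take transcendents whose Stokes matrices are trivial except on the rays $\arg\zeta=0$ and $\arg\zeta=\pm2n\pi/(2n+1)$. They are the solutions of Br\'ezin, Marinari and Parisi \cite{BMP}. Claeys \cite[Theorem 1.1 and section 2]{Cla} proved that for odd $n$ they exist and have no poles at real values of the variables. His normalization differs from ours by a rescaling and a translation of $\zeta$. For $n=1$ the condition on the Stokes matrices is empty.

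\begin{teh}\label{mat}
In this situation the direction $\theta=0$ is regular. Let $\eta>0$ be small, and let $\lambda\in\Omega$ be such that $\bt$ is real and $N=x/\epsilon$ is a positive integer. Then the monic orthogonal polynomials $p_j$ for the weight $e^{V(z,\bt)/\epsilon}$ on the real line satisfy
\[
z\,p_N=p_{N+1}+u^0\,p_N+v^0\,p_{N-1},
\]
where $u^0$ and $v^0$ are the Borel sums of $\hat u$ and $\hat v$ in the direction $\theta=0$.
\end{teh}

\begin{proof}
The segment $(a_-,a_+)$ is a $\frac\pi2$-trajectory and $\nu=0$, so $\theta=0$ is regular. The set $\Sigma$ is symmetric about the real axis and contains the two half-lines outside the segment. It does not meet the open segment, because a ray cannot meet its mirror image. So the segment lies in the middle face.

Relabel the directions as $\arg z=l\pi/d$, and put $n=n_+$. By Lemma \ref{face}, the rays from $a_+$ have the directions $-n,\dots,n$, and the rays from $a_-$ have the directions $n,\dots,2d-n$. The only rays with nontrivial Stokes matrices are the real ones and those which bound the middle face. By \eqref{col},
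\[
L_{l-1}=L_{l+1}\quad\text{unless } l\in\{0,d,n,-n\},\qquad L_n\ne L_{-n}.
\]
Since $N$ is an integer, \eqref{mon} reduces to
\[
\det(f_0,f_n)\det(f_d,f_{-n})=\det(f_d,f_n)\det(f_0,f_{-n}).
\]
By the Pl\"ucker identity, $\det(f_0,f_d)\det(f_n,f_{-n})=0$. Hence $L_0=L_d$.

Normalize the $f_l$ by the columns of \eqref{Y}, which is now single-valued. Then $f_l=f_0$ for all even $l$, while $f_l=f_{\pm1}$ for the odd $l$ in the upper and lower half-planes respectively. Moreover $f_1-f_{-1}=\mu f_0$ with $\mu\ne0$, because $\det(f_0,f_1)=\det(f_0,f_{-1})$ and $L_1\neq L_{-1}$. The matrix
\[
\big(e^{-V/2\epsilon}f_0,\ e^{V/2\epsilon}f_{\pm1}\big),\qquad \pm\,\mathrm{Im}\,z>0,
\]
is therefore asymptotic to $Yz^{N\sigma_3}$ in both closed half-planes. Its jump on the real line is $\left(\begin{smallmatrix}1&\mu e^{V/\epsilon}\\0&1\end{smallmatrix}\right)$. This is the Riemann--Hilbert problem which characterizes the orthogonal polynomials \cite{FIK}. Their recurrence coefficients are given by the expressions \eqref{uv} with $Y$ in place of $X$ \cite{DKMVZ}. By the proof of Proposition \ref{exact}, these expressions equal $u^0$ and $v^0$.
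\end{proof}

For these models the divergent double scaling series thus determines the recurrence coefficients exactly, with no additional exponentially small terms.

\end{document}
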